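\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{On the quasi-Assouad dimension of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Ad}{\dim_{\mathrm{A}}}
\newcommand{\qA}{\dim_{\mathrm{qA}}}
\newcommand{\uB}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\lB}{\underline{\dim}_{\mathrm{B}}\,}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

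\begin{document}

\begin{abstract}
We solve the exceptional set problem for the quasi-Assouad dimension of planar projections. If $\qA K = s$ and $s/2 < u < \min\{s,1\}$, then the directions in which the projection of $K$ has quasi-Assouad dimension at most $u$ form a set of Hausdorff dimension at most $2u - s$, and this bound is attained. For the Assouad dimension, the corresponding set is known to be countable. We also find the sharp bound $k(d-k) - |s-k|$ for the full exceptional set of projections from $\R^{d}$ to $k$-planes.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to determine how often the quasi-Assouad dimension can drop under projections. The answer is very different from the one for the Assouad dimension. Below, $N_{r}(K)$ is the least number of closed balls of radius $r$ needed to cover $K$.

\begin{definition}[Assouad and quasi-Assouad dimension]\label{def:qA}
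Let $K \subset \R^{d}$ be bounded and non-empty. The \emph{quasi-Assouad dimension} $\qA K$ is the least $s \geq 0$ with the following property: for every $\epsilon > 0$ there is $C > 0$ such that
\begin{equation}\label{eq:qA}
N_{r}(K \cap B(x,R)) \leq C r^{-\epsilon}(R/r)^{s}, \qquad x \in \R^{d}, \ 0 < r \leq R \leq 1.
\end{equation}
The \emph{Assouad dimension} $\Ad K$ is the infimum of those $s$ for which \eqref{eq:qA} holds with $\epsilon = 0$ and some $C > 0$.
\end{definition}

The quasi-Assouad dimension was introduced by L\"u and Xi \cite{LX}; see \cite{Fr} for background. It lies between the upper box dimension and the Assouad dimension:
\begin{displaymath}
\Hd K \leq \uB K \leq \qA K \leq \Ad K.
\end{displaymath}

Write $\pi_{\theta}(x,y) := x + \theta y$ for $\theta \in \R$. Fraser and Orponen \cite{FO} proved that $\Ad \pi_{\theta}(K) \geq \min\{\Ad K,1\}$ for almost every $\theta$. Orponen \cite{O} showed that the exceptional set has Hausdorff dimension zero, and Wu improved this further:

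\begin{thm}[Wu \cite{Wu}]\label{thm:Wu}
Let $K \subset \R^{2}$ be bounded and non-empty. Then
\begin{displaymath}
\{\theta \in \R : \Ad \pi_{\theta}(K) < \min\{\Ad K,1\}\}
\end{displaymath}
is at most countable.
\end{thm}

Much less is known for the quasi-Assouad dimension. Falconer, Fraser and Shmerkin \cite{FFS} used it as a hypothesis in projection theorems for the box and packing dimensions. Its own behaviour under projections is recorded as open in Falconer's survey \cite[Section 3.4]{F70}. Subsequently, Falconer, Fraser and K\"aenm\"aki \cite{FFK} showed, using unbounded sets, that the quasi-Assouad dimension of projections need not be almost surely constant. They also gave almost sure bounds for the Assouad spectrum of projections. As far as we know, the size of the exceptional set has not been determined, and no example was known where it has positive dimension. Our first result settles this problem in the plane.

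\begin{thm}\label{main1}
Let $0 < s < 2$ and $s/2 < u < \min\{s,1\}$.
\begin{enumerate}[\textup{(a)}]
\item If $K \subset \R^{2}$ is bounded and $\qA K = s$, then
\begin{equation}\label{eq:main1}
\Hd \{\theta \in \R : \qA \pi_{\theta}(K) \leq u\} \leq 2u - s.
\end{equation}
\item There is a compact set $K \subset \R^{2}$ with $\uB K = \qA K = s$ for which equality holds in \eqref{eq:main1}.
\end{enumerate}
\end{thm}

By monotonicity, the set in \eqref{eq:main1} has dimension zero when $u \leq s/2$. For $s = 1$ and $u$ close to $1$, part (b) gives exceptional sets of nearly full dimension. Thus the factor $r^{-\epsilon}$ in \eqref{eq:qA} removes all the gain of Theorem \ref{thm:Wu} over the sharp bound of Ren and Wang \cite{RW} for the Hausdorff dimension.

The second result concerns higher dimensions. Let $G(d,k)$ be the Grassmannian of $k$-planes in $\R^{d}$, which has dimension $k(d-k)$, and let $\pi_{V}$ be the orthogonal projection to $V \in G(d,k)$.

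\begin{thm}\label{main2}
Let $1 \leq k < d$ and $0 < s < d$. Then
\begin{displaymath}
\sup_{K} \Hd \{V \in G(d,k) : \qA \pi_{V}(K) < \min\{s,k\}\} = k(d-k) - |s - k|,
\end{displaymath}
where the supremum runs over the bounded (or the compact) sets $K \subset \R^{d}$ with $\qA K = s$.
\end{thm}

The sets constructed for Theorem \ref{main1}(b) are large only on a sparse collection of scales. The third result shows that large exceptional sets also occur for sets of the same size at all scales and locations. Call a compact set $K$ \emph{quasi-regular of dimension $s$} if it carries a Borel probability measure $\mu$ such that $\mu(B(x,r)) = r^{s + o(1)}$ as $r \to 0$, uniformly in $x \in K$. In this case $\Hd K = \qA K = s$.

\begin{thm}\label{main3}
Let $0 < b < u < 1$. There are a quasi-regular set $K \subset \R^{2}$ of dimension $u + b^{2}$ and a compact set $\Theta \subset [0,1]$ with $\Hd \Theta \geq (u - b)^{3}$ such that
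\begin{displaymath}
\qA \pi_{\theta}(K) = u, \qquad \theta \in \Theta.
\end{displaymath}
\end{thm}

Taking $u = 1 - b^{2}$ with $b$ small, we obtain quasi-regular sets of dimension $1$ whose exceptional sets have dimension arbitrarily close to $1$.

\begin{remark}
We do not claim that the exponents in Theorem \ref{main3} are optimal. Also, Theorem \ref{main2} concerns the full exceptional set. For $d \geq 3$ we do not determine the sharp bound at each threshold $u < \min\{s,k\}$. However, Proposition \ref{prop:transfer} shows that exceptional set estimates for the Hausdorff dimension, for any family of linear maps, carry over to the quasi-Assouad dimension.
\end{remark}

\begin{remark}
The classical sharpness examples for the Hausdorff dimension, going back to Kaufman and Mattila \cite{KM}, are built from lattices. They do not give Theorem \ref{main1}(b). The projection of a lattice in an exceptional direction resembles a long arithmetic progression, and so looks one-dimensional at all scales above its spacing.

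The closest earlier construction is due to Orponen and Ren \cite{OR}. For each fixed $\delta$, they give almost Ahlfors regular sets with small projections at scale $\delta$. Their technique is to multiply expansions with small digits in a large base, so that the carries cost little. We use this technique, and their choice of the relative sizes of the digits. The additional point here is that one set of directions has to work at all pairs of scales $r \leq R$, without losing any Hausdorff dimension.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{s:prelim} collects the known estimates and elementary facts we need. The examples are built in Section \ref{s:main}, where Proposition \ref{prop:main} leads to Theorems \ref{main1}(b) and \ref{main3}. Theorem \ref{main1}(a) is proved in Section \ref{s:upper}, and Theorem \ref{main2} in Section \ref{s:higher}.

\section{Preliminaries}\label{s:prelim}

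We write $\N = \{1,2,\ldots\}$. Balls are closed and taken in the $\ell^{\infty}$ norm, which does not affect any of the dimensions.

The definition in \cite{LX} is phrased differently from Definition \ref{def:qA}. There, $\qA K \leq s$ means that for all $t > s$ and $\eta > 0$,
\begin{equation}\label{eq:LX}
N_{r}(K \cap B(x,R)) \lesssim_{t,\eta} (R/r)^{t}, \qquad 0 < r \leq R^{1 + \eta} \leq 1.
\end{equation}
The two definitions agree. If $r \leq R^{1 + \eta}$, then $r^{-1} \leq (R/r)^{1 + 1/\eta}$, so \eqref{eq:qA} implies \eqref{eq:LX}. Conversely, \eqref{eq:LX} with $t = s + \epsilon$ and $\eta = \epsilon/d$ gives \eqref{eq:qA} for $r \leq R^{1 + \eta}$. In the remaining range the trivial bound $O((R/r)^{d}) = O(r^{-\epsilon})$ suffices.

It is immediate from the definition that $\qA$ is monotone, is invariant under injective affine maps, and satisfies
\begin{equation}\label{eq:product}
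\qA (K \times Q) = \qA K + m
\end{equation}
for every non-degenerate cube $Q \subset \R^{m}$.

The following estimates are the only deep results used in the proofs. Part (i) is due to Ren and Wang \cite{RW}, part (ii) to Mattila \cite{Ma}, and part (iii) to Falconer \cite{F82}.

\begin{thm}\label{thm:known}
Let $F \subset \R^{d}$ be compact with $\Hd F \geq t > 0$, and let $1 \leq k < d$.
\begin{enumerate}[\textup{(i)}]
\item If $d = 2$ and $0 \leq v \leq \min\{t,1\}$, then
\begin{displaymath}
\Hd \{\theta \in \R : \Hd \pi_{\theta}(F) < v\} \leq \max\{2v - t,0\}.
\end{displaymath}
\item If $t \leq k$, then $\Hd \{V \in G(d,k) : \Hd \pi_{V}(F) < t\} \leq k(d-k) - (k - t)$.
\item If $t > k$, then $\Hd \{V \in G(d,k) : \mathcal{H}^{k}(\pi_{V}(F)) = 0\} \leq k(d-k) - (t - k)$.
\end{enumerate}
\end{thm}

Our examples are products of the standard sets defined by digit restrictions; see \cite[Chapter 1]{BP}.

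\begin{definition}[Digit sets]
For $S \subset \N$, let
\begin{displaymath}
E(S) := \Big\{ \sum_{j \in S} x_{j}2^{-j} : x_{j} \in \{0,1\} \Big\} \subset [0,1].
\end{displaymath}
Let $\mu_{S}$ be the probability measure on this compact set obtained by choosing the digits $x_{j}$ independently and uniformly. For integers $0 \leq m \leq n$, write $S(m,n) := |S \cap (m,n]|$.
\end{definition}

\begin{lemma}\label{lem:digits}
Let $S \subset \N$, $x \in \R$ and $0 \leq m \leq n$. Then
\begin{displaymath}
N_{2^{-n}}(E(S) \cap B(x,2^{-m})) \leq 4 \cdot 2^{S(m,n)} \quad \text{and} \quad \mu_{S}(B(x,2^{-n})) \leq 4 \cdot 2^{-S(0,n)}.
\end{displaymath}
If $x \in E(S)$, then also $\mu_{S}(B(x,2^{-n})) \geq 2^{-S(0,n)}$. Moreover,
\begin{displaymath}
\Hd E(S) \geq \liminf_{n \to \infty} S(0,n)/n.
\end{displaymath}
\end{lemma}

\begin{proof}
Fixing the digits with $j \leq n$ divides $E(S)$ into $2^{S(0,n)}$ equally likely cylinders of level $n$. These lie in distinct closed dyadic intervals of length $2^{-n}$. So a ball of radius $2^{-n}$ meets at most four of them, and contains one if it is centred in $E(S)$. Each cylinder of level $m$ is the union of $2^{S(m,n)}$ cylinders of level $n$. This proves the three inequalities. The last claim follows from the mass distribution principle.
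\end{proof}

The sets $S$ will be assembled from periodic pieces. Throughout the paper,
\begin{displaymath}
L_{k} := 2^{k^{2}}, \qquad k \in \N.
\end{displaymath}
For $\alpha \in (0,1)$ and $l \in \N$, define
\begin{displaymath}
P_{k}(\alpha) := L_{k}\Z + (\Z \cap [0,\alpha L_{k}]) \quad \text{and} \quad P_{k}^{l}(\alpha) := P_{k}(\alpha) \cap \dots \cap P_{k + l - 1}(\alpha).
\end{displaymath}
The set $P_{k}^{l}(\alpha)$ has period $L_{k + l - 1}$. Clearly
\begin{equation}\label{eq:sum}
P_{k}(\alpha) + P_{k}(\beta) \subset P_{k}(\alpha + \beta), \qquad \alpha + \beta < 1.
\end{equation}

\begin{lemma}\label{lem:periodic}
Fix $\alpha \in (0,1)$ and $l \in \N$. For all integers $0 \leq m \leq n$,
\begin{equation}\label{eq:density}
|P_{k}^{l}(\alpha) \cap (m,n]| = (\alpha^{l} + o(1))(n - m) + O(L_{k + l - 1}),
\end{equation}
where $o(1) \to 0$ as $k \to \infty$, uniformly in $m$ and $n$. Furthermore,
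\begin{equation}\label{eq:initial}
|P_{k}^{l}(\alpha) \cap [0,n)| \geq \alpha^{l}n.
\end{equation}
\end{lemma}

\begin{proof}
For $l = 1$, both claims hold because $P_{k}(\alpha)$ consists of the first $\lfloor \alpha L_{k} \rfloor + 1$ integers of each period. For $l \geq 2$ we use induction, writing $P_{k}^{l}(\alpha) = P_{k}^{l-1}(\alpha) \cap P_{k + l - 1}(\alpha)$.

One period of $P_{k + l - 1}(\alpha)$ is a single interval of $\alpha L_{k + l - 1} + O(1)$ integers, while $P_{k}^{l - 1}(\alpha)$ has period $L_{k + l - 2} = o(L_{k + l - 1})$. Hence $P_{k}^{l}(\alpha)$ has density $\alpha^{l} + o(1)$, and \eqref{eq:density} follows by periodicity.

Next, $P_{k + l - 1}(\alpha) \cap [0,n)$ is a disjoint union of intervals of integers, of total cardinality at least $\alpha n$. Each of them starts at a multiple of the period of $P_{k}^{l - 1}(\alpha)$. Applying the inductive hypothesis on each interval gives \eqref{eq:initial}.
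\end{proof}

\section{The main construction}\label{s:main}

The following proposition reduces Theorems \ref{main1}(b) and \ref{main3} to finding three suitable sets of integers. Here and below, terms $o(n)$ are uniform in $m \in \{0,\ldots,n\}$.

\begin{proposition}\label{prop:main}
Let $u \in (0,1)$, and assume that $S,S',T \subset \N$ have the following properties.
\begin{enumerate}[\textup{(S1)}]
\item $S(m,n) \leq u(n - m) + o(n)$.
\item $S \cap [1,n]$ is a union of $o(n/\log n)$ intervals of integers.
\item For every $M \geq 1$ there is $q_{0}$ such that $p + q \in S$ whenever $p \in T$, $q \in S'$, $q \geq q_{0}$ and $p \leq Mq$.
\end{enumerate}
Then $K := E(S) \times E(S')$ satisfies $\qA \pi_{\theta}(K) \leq u$ for every $\theta \in E(T)$.
\end{proposition}

The restriction $p \leq Mq$ in (S3) is important. It leaves $T$ unconstrained far above the elements of $S'$, and this freedom will produce the sharp exponent $2u - s$.

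\begin{proof}
We first make room for carries. For $i \in \N$, set $h(i) := \lceil \log_{2} i \rceil + 3$, so that
\begin{equation}\label{eq:h}
i + h(i) + 2 \leq 2i + 5 < 8i \leq 2^{h(i)}.
\end{equation}
Define
\begin{displaymath}
S^{+} := \{i \in \N : S \cap [i,i + h(i)] \neq \emptyset\}.
\end{displaymath}
Let $n$ be so large that $h(n) \leq n$. Every $i \in S^{+} \setminus S$ with $i \leq n$ lies within $h(n)$ of the left endpoint of a maximal interval of $S \cap [1,2n]$. By (S2) there are $o(n)$ such $i$. Hence (S1) gives
\begin{equation}\label{eq:Splus}
S^{+}(m,n) \leq u(n - m) + o(n).
\end{equation}

Fix $\theta = \sum_{p} \theta_{p}2^{-p} \in E(T)$ and $\epsilon \in (0,1)$. We claim that for all large $n$,
\begin{equation}\label{eq:inclusion}
\pi_{\theta}(K) \subset \theta E(S' \cap [1,\epsilon n]) + \{0,1,2\} + E(S^{+}) + [0,2^{-n}].
\end{equation}
Let $x = \sum_{j} x_{j}2^{-j} \in E(S)$ and $y = \sum_{q} y_{q}2^{-q} \in E(S')$. The digits of $\theta$, $x$ and $y$ are understood to vanish outside $T$, $S$ and $S'$, respectively. Write $y = y' + y''$, where $y' \in E(S' \cap [1,\epsilon n])$ collects the terms with $q \leq \epsilon n$. Then $\pi_{\theta}(x,y) = \theta y' + w$, where
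\begin{displaymath}
w := x + \theta y'' = \sum_{j = 1}^{\infty} c_{j}2^{-j} \in [0,2], \qquad c_{j} := x_{j} + \sum_{\substack{p + q = j \\ q > \epsilon n}} \theta_{p}y_{q} \in \{0,\ldots,j\}.
\end{displaymath}
If $p + q \leq 2n$ and $q > \epsilon n$, then $p \leq (2/\epsilon)q$. So for $n$ large, depending on $\epsilon$ but not on $x$ or $y$, property (S3) shows that
\begin{equation}\label{eq:vanish}
c_{j} = 0, \qquad j \in [1,2n] \setminus S.
\end{equation}

Let $i \in [1,n] \setminus S^{+}$. By \eqref{eq:vanish}, we have $c_{j} = 0$ for $i \leq j \leq i + h(i)$. The terms with $j < i$ contribute an integer to $2^{i - 1}w$. Since $\sum_{j > J} j2^{-j} = (J + 2)2^{-J}$, the remaining terms contribute at most
\begin{displaymath}
2^{i - 1}\sum_{j > i + h(i)} j2^{-j} = \frac{i + h(i) + 2}{2^{h(i) + 1}} < \frac{1}{2},
\end{displaymath}
by \eqref{eq:h}. Thus the fractional part of $2^{i - 1}w$ is less than $\tfrac{1}{2}$, which means that the $i$th binary digit of $w$ is zero. Consequently $w \in \{0,1,2\} + E(S^{+}) + [0,2^{-n}]$, and \eqref{eq:inclusion} is proved.

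By \eqref{eq:inclusion}, the set $\pi_{\theta}(K)$ lies in the $2^{-n}$-neighbourhood of a union of at most $3 \cdot 2^{\epsilon n}$ translates of $E(S^{+})$. Lemma \ref{lem:digits} and \eqref{eq:Splus} now give, for all large $n$, all $0 \leq m \leq n$ and all $z \in \R$,
\begin{displaymath}
N_{2^{-n}}(\pi_{\theta}(K) \cap B(z,2^{-m})) \lesssim 2^{\epsilon n + S^{+}(m,n)} \leq 2^{2\epsilon n} \cdot 2^{u(n - m)}.
\end{displaymath}
The finitely many remaining values of $n$ only affect the constant. Since $\epsilon$ was arbitrary, $\qA \pi_{\theta}(K) \leq u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(b)]
Put $b := s - u$ and $\tau := 2u - s$. Then $b,\tau > 0$ and $\tau + b = u < 1$. Let $X_{0} := 0$ and $X_{k} := k^{3}L_{k}$, and note that $X_{k - 1} = o(L_{k})$. Define
\begin{align*}
S &:= \bigcup_{k \geq 1} P_{k}(u) \cap (kL_{k},X_{k}], \\
S' &:= \bigcup_{k \geq 1} P_{k}(b) \cap (kL_{k},k^{2}L_{k}], \\
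T &:= \bigcup_{k \geq 1} P_{k}(\tau) \cap (X_{k - 1},X_{k}],
\end{align*}
and let $K := E(S) \times E(S')$.

\subsubsection*{The dimension of $K$}
Given a large $n$, choose $k$ with $kL_{k} < n \leq (k + 1)L_{k + 1}$. Then $L_{k} = o(n)$ and $X_{k - 1} = o(n)$. Moreover $S \cap (X_{k - 1},n] \subset P_{k}(u)$ and $S' \cap (X_{k - 1},n] \subset P_{k}(b)$. By \eqref{eq:density},
\begin{equation}\label{eq:upperDensity}
S(m,n) \leq u(n - m) + o(n) \quad \text{and} \quad S'(m,n) \leq b(n - m) + o(n).
\end{equation}
Lemma \ref{lem:digits} therefore yields $\qA K \leq u + b = s$.

For $n = k^{2}L_{k}$, \eqref{eq:density} also gives $S(0,n) + S'(0,n) \geq sn - o(n)$. At these scales every ball of radius $2^{-n}$ has $(\mu_{S} \times \mu_{S'})$-measure at most $2^{-sn + o(n)}$. So $\uB K \geq s$, and hence $\uB K = \qA K = s$.

\subsubsection*{The projections of $K$}
Property (S1) is part of \eqref{eq:upperDensity}. With $n$ and $k$ as above, $S \cap [1,n]$ is a union of $O(k^{4})$ intervals, while $n \geq 2^{k^{2}}$. This gives (S2).

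For (S3), note that $X_{k - 1} \leq \tau L_{k}$ for large $k$, and therefore
\begin{displaymath}
T \cap [1,X_{k}] \subset P_{k}(\tau).
\end{displaymath}
Let $q \in S' \cap (kL_{k},k^{2}L_{k}]$ and $p \in T$ with $p \leq Mq$. If $q$ is large, then $k \geq M + 1$, so $kL_{k} < p + q \leq X_{k}$. Hence $p \in P_{k}(\tau)$ and $q \in P_{k}(b)$. By \eqref{eq:sum}, $p + q \in P_{k}(u) \cap (kL_{k},X_{k}] \subset S$.

Proposition \ref{prop:main} now shows that $\qA \pi_{\theta}(K) \leq u$ for all $\theta \in E(T)$.

\subsubsection*{The dimension of $E(T)$}
Let $n \in (X_{k - 1},X_{k}]$. If $n > \tau L_{k}$, then $X_{k - 1} = o(n)$, and \eqref{eq:initial} gives
\begin{displaymath}
T(0,n) \geq \tau n - X_{k - 1} - 1 = \tau n - o(n).
\end{displaymath}
This applies in particular to $n = X_{k}$. If $n \leq \tau L_{k}$, then $T$ contains every integer in $(X_{k - 1},n]$. Using the first case at $X_{k - 1}$, we find
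\begin{displaymath}
T(0,n) \geq \tau X_{k - 1} - o(X_{k - 1}) + (n - X_{k - 1}) \geq \tau n - o(n).
\end{displaymath}
By Lemma \ref{lem:digits}, $\Hd E(T) \geq \tau = 2u - s$. Thus the left hand side of \eqref{eq:main1} is at least $2u - s$. Equality follows from part (a), which is proved independently in Section \ref{s:upper}.
\end{proof}

For Theorem \ref{main3}, the set $S'$ may not have long gaps. We pass from one period to the next by imposing several periodic conditions at once.

\begin{proof}[Proof of Theorem \ref{main3}]
Put $\tau := u - b$. This time let $X_{k} := kL_{k + 2}$ for $k \geq 0$, and write $Z_{k} := (X_{k - 1},X_{k}]$. Define
\begin{displaymath}
S := \bigcup_{k \geq 1} P_{k}(u) \cap Z_{k}, \qquad S' := \bigcup_{k \geq 1} P_{k}^{2}(b) \cap Z_{k}, \qquad T := \bigcup_{k \geq 1} P_{k}^{3}(\tau) \cap Z_{k}.
\end{displaymath}
Let $K := E(S) \times E(S')$ and $\Theta := E(T)$.

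\subsubsection*{The dimension of $K$}
If $n \in Z_{k}$, then $n > (k - 1)L_{k + 1}$, so $L_{k + 1} = o(n)$ and $X_{k - 2} = o(n)$. Applying \eqref{eq:density} on $Z_{k - 1}$ and on $(X_{k - 1},n]$ gives
\begin{equation}\label{eq:exactDensity}
S(0,n) = un + o(n) \quad \text{and} \quad S'(0,n) = b^{2}n + o(n).
\end{equation}
By Lemma \ref{lem:digits}, the measure $\mu_{S} \times \mu_{S'}$ shows that $K$ is quasi-regular of dimension $u + b^{2}$.

\subsubsection*{The projections of $K$}
Property (S1) follows from \eqref{eq:exactDensity}. The set $S \cap Z_{i}$ is a union of at most $X_{i}/L_{i} + 1 = 2^{O(i)}$ intervals. So for $n \in Z_{k}$ with $k \geq 2$, the set $S \cap [1,n]$ is a union of $2^{O(k)}$ intervals, while $n \geq 2^{k^{2}}$. This gives (S2).

For (S3), observe that $T \cap (Z_{k - 2} \cup Z_{k - 1} \cup Z_{k}) \subset P_{k}(\tau)$ by definition, and that $X_{k - 3} = (k - 3)L_{k - 1} \leq \tau L_{k}$ for large $k$. Thus, for large $k$,
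\begin{equation}\label{eq:containments}
T \cap [1,X_{k}] \subset P_{k}(\tau) \quad \text{and} \quad S' \cap (Z_{k - 1} \cup Z_{k}) \subset P_{k}(b).
\end{equation}
Let $p \in T$ and $q \in S'$, with $q$ large and $p \leq Mq$. Choose $k$ with $p + q \in Z_{k}$. Then $q > X_{k - 1}/(M + 1) > X_{k - 2}$, so $q \in Z_{k - 1} \cup Z_{k}$. By \eqref{eq:containments} and \eqref{eq:sum}, $p + q \in P_{k}(u) \cap Z_{k} \subset S$.

Proposition \ref{prop:main} gives $\qA \pi_{\theta}(K) \leq u$ for $\theta \in \Theta$. The reverse inequality holds because $\pi_{\theta}(K) \supset E(S)$ and $\Hd E(S) \geq u$.

\subsubsection*{The dimension of $\Theta$}
Let $n \in Z_{k}$. If $n > \tau L_{k + 2}$, then $X_{k - 1} = o(n)$, and \eqref{eq:initial} gives $T(0,n) \geq \tau^{3}n - o(n)$. This applies in particular to $n = X_{k}$.

If $n \leq \tau L_{k + 2}$, then $T$ agrees with $P_{k}^{2}(\tau)$ on $(X_{k - 1},n]$. Since $X_{k - 1}$ is a multiple of the period $L_{k + 1}$ of this set, \eqref{eq:initial} gives $T(X_{k - 1},n) \geq \tau^{2}(n - X_{k - 1}) - 1$. Together with the first case at $X_{k - 1}$, this again yields $T(0,n) \geq \tau^{3}n - o(n)$. By Lemma \ref{lem:digits}, $\Hd \Theta \geq \tau^{3}$.
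\end{proof}

\section{Proof of Theorem \ref{main1}(a)}\label{s:upper}

The Assouad dimension of a compact set is attained as the Hausdorff dimension of one of its weak tangents; see \cite[Chapter 5]{Fr}. Weak tangents can have larger quasi-Assouad dimension than the original set, so we need the following substitute. Its proof combines two standard devices, the selection of a cube of maximal density and a Moran construction.

\begin{proposition}\label{prop:transfer}
Let $K \subset \R^{d}$ be bounded, and let $0 < t < \qA K$. There is a compact set $F \subset \R^{d}$ with $\Hd F \geq t$ such that
\begin{displaymath}
\Hd \pi(F) \leq \lB \pi(F) \leq \qA \pi(K)
\end{displaymath}
for every $k \in \N$ and every linear map $\pi \colon \R^{d} \to \R^{k}$.
\end{proposition}

\begin{proof}
For a dyadic number $r \leq 1$ and a half-open dyadic cube $Q$ of side length $\ell(Q) \in [r,1]$, let $n_{r}(Q)$ be the number of dyadic cubes of side length $r$ in $Q$ which meet $K$. Since $t < \qA K$, there is $\eta > 0$ such that
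\begin{displaymath}
\sup_{r,Q} \, r^{\eta} \, n_{r}(Q) \, (r/\ell(Q))^{t} = \infty.
\end{displaymath}
The quantity under the supremum is at most $r^{-d}$, so it exceeds $1$ for some pairs $(r,Q)$ with $r$ arbitrarily small. For such an $r$, choose $Q$ to maximise $n_{r}(Q)\ell(Q)^{-t}$, and put $\delta := r/\ell(Q)$. Then $\delta^{-d} \geq n_{r}(Q) \geq r^{-\eta}$, that is,
\begin{equation}\label{eq:ratio}
r^{-1} \leq \delta^{-d/\eta}.
\end{equation}
Map $Q$ to $[0,1)^{d}$ by a homothety. Let $D \subset \delta\Z^{d} \cap [0,1)^{d}$ be the set of lower corners of the images of the $n_{r}(Q)$ cubes counted above. By the maximality of $Q$,
\begin{equation}\label{eq:frostman}
|D \cap Q'| \leq \ell(Q')^{t}|D|
\end{equation}
for all dyadic cubes $Q'$ with $\delta \leq \ell(Q') \leq 1$.

By \eqref{eq:ratio}, we can take $\delta$ as small as we like. So we may choose a sequence $(r_{i},Q_{i},\delta_{i},D_{i})_{i \geq 1}$ of such data with $\delta_{i} \leq \tfrac{1}{2}$ and
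\begin{equation}\label{eq:fast}
\Delta_{i - 1} \geq \delta_{i}^{1/i}, \qquad \text{where } \Delta_{0} := 1 \text{ and } \Delta_{i} := \delta_{1}\cdots\delta_{i}.
\end{equation}
Define the compact set
\begin{displaymath}
F := \Big\{ \sum_{i = 1}^{\infty} \Delta_{i - 1}z_{i} : z_{i} \in D_{i} \Big\}.
\end{displaymath}

Let $\mu$ be the measure on $F$ obtained by choosing the $z_{i} \in D_{i}$ independently and uniformly. The resulting point lies in the closure of the dyadic cube $\sum_{l \leq i} \Delta_{l - 1}z_{l} + [0,\Delta_{i})^{d}$. By \eqref{eq:frostman}, the probability that this cube lies in a given dyadic cube of side length $\rho \in [\Delta_{i},\Delta_{i - 1}]$ is at most
\begin{displaymath}
\delta_{1}^{t}\cdots\delta_{i - 1}^{t} \cdot (\rho/\Delta_{i - 1})^{t} = \rho^{t}.
\end{displaymath}
Hence $\mu(B(x,\rho)) \lesssim_{d} \rho^{t}$ for all $x \in \R^{d}$ and $0 < \rho \leq 1$, and so $\Hd F \geq t$.

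Now let $\pi$ be linear, put $v := \qA \pi(K)$, and fix $\epsilon > 0$. The implicit constants below may depend on $K$, $\pi$ and $\epsilon$, but not on $i$. The set $\pi(K \cap Q_{i})$ is a subset of $\pi(K)$ of diameter $\lesssim \ell(Q_{i})$. Therefore, by \eqref{eq:qA} and \eqref{eq:ratio},
\begin{displaymath}
N_{\delta_{i}}(\pi(D_{i})) \lesssim N_{r_{i}}(\pi(K \cap Q_{i})) \lesssim r_{i}^{-\epsilon}\delta_{i}^{-v} \leq \delta_{i}^{-v - \epsilon d/\eta}.
\end{displaymath}
The set $F$ lies in the $\Delta_{i}$-neighbourhood of a union of at most $\Delta_{i - 1}^{-d}$ translates of $\Delta_{i - 1}D_{i}$. Using \eqref{eq:fast} and $\Delta_{i} \leq \delta_{i}$, we obtain
\begin{displaymath}
N_{\Delta_{i}}(\pi(F)) \lesssim \Delta_{i - 1}^{-d}N_{\delta_{i}}(\pi(D_{i})) \lesssim \Delta_{i}^{-v - \epsilon d/\eta - d/i}.
\end{displaymath}
Letting $i \to \infty$ and then $\epsilon \to 0$ gives $\lB \pi(F) \leq v$.
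\end{proof}

To prove Theorem \ref{main1}(a), let $\qA K = s$, and choose $t$ and $v$ with $t < s$ and $u < v < \min\{t,1\}$. Let $F$ be the set given by Proposition \ref{prop:transfer}. Then
\begin{displaymath}
\{\theta : \qA \pi_{\theta}(K) \leq u\} \subset \{\theta : \Hd \pi_{\theta}(F) < v\}.
\end{displaymath}
By Theorem \ref{thm:known}(i), the set on the right has Hausdorff dimension at most $2v - t$. Letting $t \nearrow s$ and $v \searrow u$ proves \eqref{eq:main1}. \qed

\section{Proof of Theorem \ref{main2}}\label{s:higher}

For a bounded set $K \subset \R^{d}$ with $\qA K = s$, write
\begin{displaymath}
\mathcal{E}(K) := \{V \in G(d,k) : \qA \pi_{V}(K) < \min\{s,k\}\}.
\end{displaymath}

We begin with the upper bound. If $s \leq k$, then $\mathcal{E}(K)$ is the union of the sets $\{V : \qA \pi_{V}(K) < t\}$ over rational $t \in (0,s)$. By Proposition \ref{prop:transfer} and Theorem \ref{thm:known}(ii), each of these has dimension at most $k(d-k) - (k - s)$. If $s > k$, then Proposition \ref{prop:transfer} and Theorem \ref{thm:known}(iii) give $\Hd \mathcal{E}(K) \leq k(d-k) - (t - k)$ for every $t \in (k,s)$. In both cases
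\begin{displaymath}
\Hd \mathcal{E}(K) \leq k(d-k) - |s - k|.
\end{displaymath}

For the lower bound, write $\R^{d} = \R^{k} \times \R^{d - k}$. For a matrix $M = (M_{ij}) \in \R^{k \times (d - k)}$, set
\begin{displaymath}
\Lambda_{M}(x,y) := x + My \quad \text{and} \quad V_{M} := (\ker \Lambda_{M})^{\perp}.
\end{displaymath}
The map $M \mapsto V_{M}$ is a smooth chart of $G(d,k)$, so it preserves Hausdorff dimension. The maps $\Lambda_{M}$ and $\pi_{V_{M}}$ have the same kernel, so $\qA \pi_{V_{M}}(K) = \qA \Lambda_{M}(K)$ for every bounded $K$.

Let $0 < \sigma < 2$ and $\sigma/2 < u < \min\{\sigma,1\}$. The proof of Theorem \ref{main1}(b) provides compact sets $A,B,\Theta \subset [0,1]$ with
\begin{displaymath}
\qA(A \times B) = \sigma, \qquad \Hd \Theta \geq 2u - \sigma, \qquad \qA(A + \theta B) \leq u \quad (\theta \in \Theta).
\end{displaymath}
We choose $\sigma$ according to the size of $s$.

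\subsubsection*{The case $s \leq k$}
Write $s = m + \sigma$ with $m \in \{0,\ldots,k - 1\}$ and $\sigma \in (0,1]$. Let
\begin{displaymath}
K := \big(A \times [0,1]^{m} \times \{0\}^{k - 1 - m}\big) \times \big(B \times \{0\}^{d - k - 1}\big).
\end{displaymath}
By \eqref{eq:product}, $\qA K = s$. Suppose that $M_{11} \in \Theta$ and $M_{i1} = 0$ for $m + 2 \leq i \leq k$. Then
\begin{displaymath}
\Lambda_{M}(K) \subset (A + M_{11}B) \times Q \times \{0\}^{k - 1 - m}
\end{displaymath}
for some cube $Q \subset \R^{m}$. Hence $\qA \Lambda_{M}(K) \leq u + m < s$, and $V_{M} \in \mathcal{E}(K)$. We have restricted $k - m$ entries of $M$, and the others are free. Therefore
\begin{displaymath}
\Hd \mathcal{E}(K) \geq k(d-k) - (k - m) + 2u - \sigma.
\end{displaymath}
As $u \nearrow \sigma$, the right hand side tends to $k(d-k) - (k - s)$.

\subsubsection*{The case $s > k$}
Write $s = k - 1 + m + \sigma$ with $m \in \{0,\ldots,d - k - 1\}$ and $\sigma \in [1,2)$. Let
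\begin{displaymath}
K := \big(A \times [0,1]^{k - 1}\big) \times \big(B \times [0,1]^{m} \times \{0\}^{d - k - 1 - m}\big).
\end{displaymath}
Again $\qA K = s$. Suppose that $M_{11} \in \Theta$ and $M_{1j} = 0$ for $2 \leq j \leq m + 1$. Then $\Lambda_{M}(K) \subset (A + M_{11}B) \times Q$ for some cube $Q \subset \R^{k - 1}$. Hence $\qA \Lambda_{M}(K) \leq u + k - 1 < k$, and $V_{M} \in \mathcal{E}(K)$. This time we have restricted $m + 1$ entries of $M$, so
\begin{displaymath}
\Hd \mathcal{E}(K) \geq k(d-k) - (m + 1) + 2u - \sigma.
\end{displaymath}
As $u \nearrow 1$, the right hand side tends to $k(d-k) - (s - k)$.

In both cases $K$ is compact, and Theorem \ref{main2} follows. \qed

\end{document}
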